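\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}

\title{Tropical circuits for spanning tree polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tropical circuits with scalar gates build polytopes by convex hulls, Minkowski sums and dilations. We show that for the spanning tree polytope of $K_n$ the smallest such circuit has size $2^{(1+o(1))n}$, which settles a problem of Hertrich and Stargalla. We then obtain the same exponent for arborescences, for ordinary tropical circuits, for monotone arithmetic circuits and for input-convex neural networks. Finally, we give lower bounds for sparse graphs.
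\end{abstract}

\maketitle

\section*{Introduction}
In this paper we determine the exponential cost of building the spanning tree polytope from points by convex hulls, Minkowski sums and dilations. On support functions these operations are maximum, addition and multiplication by a positive number. The first two give tropical circuits, the standard model of pure dynamic programming \cite{J}. The third was added by Hertrich and Stargalla \cite{HSt} in order to capture input-convex neural networks (see also \cite{HL,HY}).

For circuits without dilations, Jerrum and Snir \cite{JS} proved a lower bound of order $(4/3)^n/n$ for arborescences (directed spanning trees) on $n$ vertices. Jukna and Seiwert \cite{JSe} proved the bound $2^{\Omega(\sqrt n)}$ for undirected trees. With dilations allowed, the paper \cite{HSt} obtains $(9/7)^n$ for arborescences and about $2^{0.918n}$ for bipartite perfect matchings, up to polynomial factors. It leaves open whether undirected spanning trees admit circuits of polynomial size, and it asks for better constants in its two exponents. Extension complexity cannot decide the first question, since the spanning tree polytope has an extended formulation of size $O(n^3)$ \cite{Ma}.

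We prove that the optimal size is $2^{(1+o(1))n}$ for both directed and undirected trees, with or without dilations. Section~\ref{defsec} contains the definitions and the statements. In Section~\ref{localsec} we study how a vertex of a $0/1$ polytope splits among the gates of a circuit. Section~\ref{spidersec} proves the main lower bound, and Section~\ref{modelsec} carries it over to other models of computation. Section~\ref{sparsesec} treats graphs of bounded degree and graphs of large treewidth.

It is useful to compare trees with perfect matchings. A gate used by several matchings covers the same vertices of the graph in each of them, and the sharp exponent follows in a few lines (Proposition~\ref{birkhoff}). The degrees in a spanning tree are not fixed, so a gate does not come with a set of vertices. Most of our work goes into recovering such a set approximately.

\section{Complete graphs: definitions and results}\label{defsec}

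Let $E$ be a finite set and let $\chi_T\in\mathbb R^E$ be the indicator vector of $T\subset E$. A {\it circuit} is a sequence of polytopes $Q_1,\ldots,Q_N\subset\mathbb R^E$, called gates, each of which is
\begin{enumerate}[label=\arabic*)]
\item an {\it input}, i.e. the point $0$ or a point $\chi_{\{e\}}$, or
\item a {\it hull gate} $\conv(\mu_1Q_{i_1}\cup\ldots\cup\mu_pQ_{i_p})$, or
\item a {\it sum gate} $\mu_1Q_{i_1}+\ldots+\mu_pQ_{i_p}$.
\end{enumerate}
Here $p\ge1$ is arbitrary, the $Q_{i_j}$ are earlier gates and the $\mu_j$ are positive reals. All gates lie in $\mathbb R^E_{\ge0}$. The circuit {\it computes} $Q_N$, and $s(P)$ denotes the least number of sum gates in a circuit computing $P$.

A scalar tropical circuit in the sense of \cite{HSt} is such a circuit written in terms of the support functions $c\mapsto\max_{x\in Q_i}\langle c,x\rangle$. Its scalar gates are hull gates with $p=1$. So $s(P)$ is a lower bound for the number of its additions.

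For a connected graph $G$ with edge set $E$, let $P_G\subset\mathbb R^E$ be the convex hull of the $\chi_T$ over all spanning trees $T$. We put $P_n=P_{K_n}$. Let $\vec P_n$ be the analogous polytope for the arborescences with a fixed root in the complete directed graph on $n$ vertices.

\begin{theorem}\label{main}
We have $s(P_n)=2^{(1+o(1))n}$ and $s(\vec P_n)=2^{(1+o(1))n}$.
\end{theorem}

\begin{example}\label{subsets}
For a set $S$ of vertices of $K_n$ let $P(S)$ be the polytope of trees with vertex set $S$. If $|S|\ge2$, then every such tree has a leaf, and therefore
$$P(S)=\conv\bigcup_{v\in S}\Big(P(S\setminus\{v\})+\conv\big\{\chi_{\{uv\}}:u\in S\setminus\{v\}\big\}\Big).$$
This gives $s(P_n)\le n2^n$. By Theorem~\ref{main}, the base $2$ cannot be improved.
\end{example}

Our second theorem concerns three classical models. A {\it tropical circuit} has binary gates $\max$ and $+$, or binary gates $\min$ and $+$. A {\it monotone arithmetic circuit} has binary gates $+$ and $\times$, and its inputs are variables and positive constants. The {\it spanning tree polynomial} is $\sum_T\prod_{e\in T}x_e$. In an {\it input-convex maxout network} each neuron is the maximum of two affine functions of the inputs and the earlier neurons, and the coefficients of the neurons are nonnegative.

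\begin{theorem}\label{models}
For spanning trees of $K_n$, and also for arborescences, each of the following numbers is $2^{(1+o(1))n}$:
\begin{enumerate}[label=\arabic*)]
\item the least size of a tropical circuit, with or without scalar gates, that computes the maximum (respectively, minimum) weight of a tree for all nonnegative weights;
\item the least size of a monotone arithmetic circuit for the spanning tree polynomial;
\item the least number of neurons in an input-convex maxout network that computes the maximum weight of a tree for all real weights.
\end{enumerate}
\end{theorem}

\begin{remark}
With division the spanning tree polynomial has circuits of size $O(n^3)$ \cite{FGK}. With negative coefficients $O(n^3)$ neurons suffice in part 3) \cite{HSe,HSt}.
\end{remark}

The same method closes the gap left in \cite{HSt} for the Birkhoff polytope $B_n$, whose vertices are the perfect matchings of $K_{n,n}$. The bound below agrees, up to a polynomial factor, with the exact value for ordinary circuits found in \cite{JS}.

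\begin{proposition}\label{birkhoff}
For $n\ge2$ we have $s(B_n)\ge n^{-2}\binom n{\lfloor n/2\rfloor}$.
\end{proposition}

\section{Local summands}\label{localsec}

This section collects the polyhedral facts that we need. We begin with monotonicity.

\begin{lemma}\label{monotone}
The number $s(P)$ does not increase if $P$ is replaced by a face, or by its image under a linear map sending each unit vector to a unit vector or to $0$. In particular, $s(P_n)\le s(\vec P_n)$, and $s(P_H)\le s(P_G)$ whenever $H$ is a connected minor of $G$.
\end{lemma}
\begin{proof}
Fix a linear function and replace each gate by the face on which this function is maximal. The face of a sum gate is the sum of the faces of its terms. The face of a hull gate is the hull of the faces of those terms that attain the maximum. So we obtain a circuit. A linear map of the stated kind can also be applied gate by gate.

Forgetting the directions of edges maps $\vec P_n$ onto $P_n$. For a minor $H$, choose branch sets covering all vertices of $G$, a spanning tree of each branch set, and one edge of $G$ for each edge of $H$. Setting $x_e=1$ on these trees and $x_e=0$ on all unchosen edges defines a face of $P_G$, and this face projects onto $P_H$.
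\end{proof}

Now let $P\subset\mathbb R^E$ be a $0/1$ polytope and $\chi_T$ one of its vertices. We say that a polytope $Q\subset\mathbb R^E_{\ge0}$ {\it fits} $T$ if
$$\chi_T\in\mu Q+b\subset P\quad\text{for some }\mu>0\text{ and }b\in\mathbb R^E_{\ge0}.$$
Both $\mu$ and $b$ may depend on $T$. We attach to $Q$ the following data, which do not depend on $T$:
$$\alpha_e=\max_{x\in Q}x_e,\qquad R(Q)=\{e\in E:\alpha_e>0\}.$$
When $Q$ is understood, the elements of $R(Q)$ are called {\it red} and the others {\it blue}. We write $\alpha\chi_T$ for the coordinatewise product and $\alpha(F)$ for $\sum_{e\in F}\alpha_e$.

\begin{lemma}\label{summand}
Let $Q$ fit $T$ and write $\chi_T=\mu a+b$ with $a\in Q$ and $\mu,b$ as above. Then $a=\alpha\chi_T$, and $a$ is a vertex of $Q$. Every linear function that is maximized over $P$ at $\chi_T$ is maximized over $Q$ at $a$.
\end{lemma}
\begin{proof}
The last two claims follow from $\mu Q+b\subset P$. For $e\in T$ the function $x_e$ is maximized over $P$ at $\chi_T$, so $a_e=\alpha_e$. For $e\notin T$ we have $\mu a_e+b_e=0$ with both terms nonnegative, so $a_e=0$.
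\end{proof}

For a tree $T$ and a set $S$ of vertices let $T[S]$ be the set of edges of $T$ with both ends in $S$.

\begin{cor}\label{inequality}
Let $P=P_G$ and let $Q$ fit two spanning trees $T$ and $T'$. If $S$ is connected in $T$, then $\alpha(T'[S])\le\alpha(T[S])$.
\end{cor}
\begin{proof}
The sum of the $x_e$ over the edges inside $S$ is maximized over $P_G$ at $\chi_T$. Hence it is maximized over $Q$ at $\alpha\chi_T$, and $\alpha\chi_{T'}$ is a point of $Q$.
\end{proof}

The next lemma is a form of the balanced decomposition argument, which goes back to \cite{V,JS}. A different version for polytopes appears in \cite{HSt}. We follow one vertex at a time through the circuit.

\begin{lemma}\label{pairs}
There is a list of at most $|E|\,s(P)$ pairs $(Q',Q'')$ of polytopes in $\mathbb R^E_{\ge0}$ with the following property. For every vertex $\chi_T$ of $P$ and every real $\theta$ with $1\le\theta<|T|$, the list contains a pair such that both $Q'$ and $Q''$ fit $T$ and
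\begin{equation}\label{balanced}
|T\cap R(Q')|\le\theta,\quad |T\cap R(Q'')|\le\theta,\quad |T\cap(R(Q')\cup R(Q''))|>\theta.
\end{equation}
\end{lemma}
\begin{proof}
Take an optimal circuit. For each sum gate $\mu_1A_1+\ldots+\mu_pA_p$ and each $i\ge2$ with $R(A_i)\not\subset R(A_1)\cup\ldots\cup R(A_{i-1})$, put the pair
$$(\mu_1A_1+\ldots+\mu_{i-1}A_{i-1},\ A_i)$$
on the list. Every sum gate contributes at most $|E|$ pairs.

Let $Q$ be the first gate that fits $T$ and has $|T\cap R(Q)|>\theta$. It exists because $P$ itself qualifies, and it is not an input because $\theta\ge1$. Write $\chi_T=\mu a+b$ as in Lemma~\ref{summand}. The support of $a$ is $T\cap R(Q)$.

Suppose that $Q=\conv\bigcup\mu_iA_i$. The vertex $a$ lies in some $\mu_iA_i$. Then $A_i$ fits $T$ and $R(A_i)\supset T\cap R(Q)$, contrary to the choice of $Q$.

Thus $Q=\sum\mu_iA_i$ and $a=\sum\mu_ia_i$ with $a_i\in A_i$. Every $A_i$ and every partial sum fits $T$, since the omitted terms $\mu\mu_ja_j$ can be added to $b$. By the choice of $Q$ we have $|T\cap R(A_i)|\le\theta$ for all $i$. The least $i$ with $|T\cap(R(A_1)\cup\ldots\cup R(A_i))|>\theta$ gives the required pair.
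\end{proof}

\begin{proof}[Proof of Proposition~\ref{birkhoff}]
Let $Q$ fit a perfect matching. The sum of the $x_e$ over the edges at a vertex $v$ is constant on $B_n$, so by Lemma~\ref{summand} it is constant on $Q$. Therefore the edge at $v$ has the same color in all matchings that $Q$ fits.

Apply Lemma~\ref{pairs} with $\theta=n/2$ and fix a pair. Each matching served by this pair splits into its edges in $R(Q')$, its edges in $R(Q'')\setminus R(Q')$ and the rest. The three parts cover fixed sets of vertices, and by \eqref{balanced} their sizes $n_1,n_2,n_3$ are at most $n/2$. So the pair serves at most $n_1!\,n_2!\,n_3!\le\lfloor n/2\rfloor!\,\lceil n/2\rceil!$ of the $n!$ matchings.
\end{proof}

\section{Spiders}\label{spidersec}

Here we prove the lower bounds in Theorem~\ref{main}. In this section the complete graph has vertex set $\{0\}\cup V$ with $|V|=n=mL$, and $P=P_{n+1}$. Logarithms are binary, $H$ is the Shannon entropy and $h$ is the binary entropy function.

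A {\it leg} is a sequence $y=(y_1,\ldots,y_L)$ of distinct elements of $V$. We put $y_0=0$ and view $y$ as the path $y_0,y_1,\ldots,y_L$. A {\it spider} is a sequence of $m$ legs which partition $V$. There are $n!$ spiders, and each of them defines a spanning tree with $n$ edges.

\begin{proposition}\label{density}
For every $\delta\in(0,1)$ there is an $L$ such that the following holds for all large $n$ divisible by $L$. Let $Q',Q''\subset\mathbb R^E_{\ge0}$ be any polytopes. Let $\cF$ be the set of spiders $T$ which both of them fit and which satisfy \eqref{balanced} with $\theta=n/2$. Then $|\cF|<2^{-(1-\delta)n}n!$.
\end{proposition}

The proof has three steps.
\begin{enumerate}[label=\arabic*)]
\item After a few legs are fixed, pieces of different legs can be combined almost freely within $\cF$.
\item Together with Corollary~\ref{inequality}, this forces a typical leg to change color rarely.
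\item It also forces the color of an edge to be nearly determined by the vertex that the edge enters.
\end{enumerate}

Choose $0<\eps<1/100$, and then $L$, so that
\begin{gather}
h(37\eps)+74\eps+\log(1+22\eps)\le\delta/2,\label{epschoice}\\
\eps L\ge2,\qquad 3L+1\le\eps\big(\eps L\log(\eps L)-L\big).\label{Lchoice}
\end{gather}
Suppose, for a contradiction, that for infinitely many $n$ there is a pair with $|\cF|\ge2^{-(1-\delta)n}n!$. We let $n\to\infty$ along these values. Implied constants may depend on $L$.

We start with a standard conditioning argument, known as pinning or correlation rounding \cite{Mo,RT}. Put $q=2L$.

\begin{lemma}\label{pinning}
One can fix the first $t\le\sqrt n$ legs so that the resulting subset $\cF_0\subset\cF$ has the following properties. Let $(Y_1,\ldots,Y_m)$ be uniform in $\cF_0$ and let $\nu$ be the common law of $Y_{t+1},\ldots,Y_m$. Then
\begin{enumerate}[label=\arabic*)]
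\item $|\cF_0|\ge2^{-o(n)}|\cF|$;
\item the law of $(Y_{t+1},\ldots,Y_{t+q})$ is within $n^{-1/5}$ of $\nu^{\otimes q}$ in total variation;
\item $H(\nu)\ge L\log n-3L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(Z_1,\ldots,Z_m)$ be uniform in $\cF$. The set $\cF$ is invariant under permutations of the legs. Hence the numbers $h_i=H(Z_i\mid Z_1,\ldots,Z_{i-1})$ are nonincreasing, and they lie in $[0,L\log n]$. Summing over $0\le t<\lfloor\sqrt n\rfloor$, we find a $t$ with $h_{t+1}-h_{t+q}=O(n^{-1/2}\log n)$.

Given $Z_1,\ldots,Z_t$, consider the relative entropy of the law of $(Z_{t+1},\ldots,Z_{t+q})$ with respect to the product of its marginals. Its expectation is
$$qh_{t+1}-(h_{t+1}+\ldots+h_{t+q})=O(n^{-1/2}\log n),$$
and with probability at least $2/3$ it is at most three times this expectation. Also, with probability at least $1/2$ the tuple $(Z_1,\ldots,Z_t)$ takes a value whose probability is at least $n^{-tL}/2$. Fix a value with both properties. Then 1) holds, and 2) follows from Pinsker's inequality.

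Finally, subadditivity of entropy and $n!\ge(n/e)^n$ give $mH(\nu)\ge\log|\cF_0|\ge n\log n-3n$ for large $n$.
\end{proof}

From now on $Y$ and $Y'$ are independent legs with law $\nu$. Part 3) will be used in the following way. Let $Z$ be a random element of $V^k$ with $H(Z)\ge k\log n-C$, and let $A\subset V^k$ have at most $\rho n^k$ elements, where $\rho<1$. Then $H(Z)\le1+k\log n-\Pr(Z\in A)\log(1/\rho)$, so that
\begin{equation}\label{small}
\Pr(Z\in A)\le\frac{C+1}{\log(1/\rho)}.
\end{equation}
This applies to $Y$ with $C=3L$ and to $(Y,Y')$ with $C=6L$.

Put $\eta=1/\log n$. For a sequence $\sigma$ of vertices let $|\sigma|$ be the number of its entries in $V$. We call $\sigma$ a {\it popular path} if
$$\nu\{y:(y_i,\ldots,y_j)=\sigma\}\ge\eta\,n^{-|\sigma|}$$
for some position $(i,j)$ with $0\le i<j\le L$. A {\it popular system} is a collection of popular paths, no two of which share a vertex other than $0$. A pair of legs $(y,y')$ is {\it typical} if
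\begin{enumerate}[label=(T\arabic*)]
\item $y$ and $y'$ are two different legs of some spider in $\cF_0$;
\item all subpaths $(y_i,\ldots,y_j)$ and $(y'_i,\ldots,y'_j)$ with $0\le i<j\le L$ are popular;
\item for every popular system that uses only $0$ and vertices of $y$ and $y'$, some spider in $\cF_0$ contains all of its edges.
\end{enumerate}

\begin{lemma}\label{typical}
The pair $(Y,Y')$ is typical with probability $1-O(1/\log n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{pinning}, (T1) fails with probability at most $n^{-1/5}$. At a given position the unpopular sequences have total probability at most $\eta$, so (T2) fails with probability at most $2L^2\eta$.

Call a popular system {\it missing} if no spider in $\cF_0$ contains its edges. A system in (T3) has $p\le q$ paths and $r\le2L$ vertices in $V$. Fix $p$ and positions $(i_1,j_1),\ldots,(i_p,j_p)$, which determine $r$. To a missing system $(\sigma_1,\ldots,\sigma_p)$ whose paths are popular at these positions we assign the event that, for each $a$, leg number $t+a$ has $\sigma_a$ at position $(i_a,j_a)$.

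These events are pairwise disjoint. Each has probability $0$ in $\cF_0$ and probability at least $\eta^qn^{-r}$ under $\nu^{\otimes q}$. So there are at most $n^{r-1/5}\eta^{-q}$ such systems. The vertices of any one of them all occur in only $O(n^{2L-r})$ elements of $V^{2L}$.

There are $O(1)$ choices of $p$ and of the positions. Hence, for large $n$, (T3) fails for at most $n^{2L-1/6}$ pairs. It remains to apply \eqref{small}.
\end{proof}

In the next three lemmas $Q$ is one of $Q',Q''$, and colors refer to $Q$. A vertex $y_j$ with $j\ge1$ is a {\it blue vertex} of the leg $y$ if all edges of $y$ at $y_j$ are blue. For $1\le j\le L$ let $\sigma_j(y)$ be the longest subpath $(y_i,\ldots,y_{j-1})$ all of whose edges are red. It may consist of $y_{j-1}$ alone. Define
$$N_j(y)=\{w\in V:\ (\sigma_j(y),w)\text{ is a popular path and }y_{j-1}w\text{ is red}\}.$$
This set depends only on $\sigma_j(y)$, and in particular only on $y_1,\ldots,y_{j-1}$. If $(y,y')$ is typical and $y_{j-1}y_j$ is red, then $y_j\in N_j(y)$ by (T2).

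\begin{lemma}\label{exchange}
Let $(y,y')$ be typical and $1\le j\le L$. Then $w\notin N_j(y)$ in each of the following cases:
\begin{enumerate}[label=\arabic*)]
\item $w=y_i$, where $1\le i\le j-2$ and the edge $y_iy_{i+1}$ is blue;
\item $w$ is a blue vertex of $y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\in\cF_0$ have the legs $y$ and $y'$. Put $S=\{y_i,\ldots,y_{j-1}\}$ in case 1) and $S=\{y_0,\ldots,y_{j-1},y'_1,\ldots,y'_L\}$ in case 2). In both cases $S$ is connected in $T$, it contains $w$ and $\sigma_j(y)$, and no red edge of $T[S]$ meets $w$.

Split the red edges of $T[S]$ into maximal red paths, separately in each leg. By (T2) these paths form a popular system. It includes $\sigma_j(y)$, unless $\sigma_j(y)$ is a single vertex.

Suppose that $w\in N_j(y)$. Replace $\sigma_j(y)$ by $(\sigma_j(y),w)$, or simply add the latter path if $\sigma_j(y)$ is a single vertex. The result is again a popular system, so by (T3) its edges lie in some $T'\in\cF_0$. Then $T'[S]$ contains all red edges of $T[S]$ and the further red edge $y_{j-1}w$. Thus $\alpha(T'[S])>\alpha(T[S])$, which contradicts Corollary~\ref{inequality}.
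\end{proof}

Let $J(y)$ be the set of $j\in\{1,\ldots,L-1\}$ for which $y_{j-1}y_j$ is red and $y_jy_{j+1}$ is blue. The next lemma says that frequent changes of color are too expensive. A phenomenon of this kind was found for Hamiltonian cycles by Raz and Spieker \cite{RS}.

\begin{lemma}\label{changes}
We have $\Pr(|J(Y)|\ge\eps L)\le\eps+o(1)$.
\end{lemma}
\begin{proof}
We count the legs $y$ that are first members of typical pairs and have $|J(y)|\ge\eps L$. Fix the sequence of colors along $y$. It determines $J=J(y)$, and we put $k=|J|$. Fix also the entries $y_i$ with $i\notin J$. If $j\in J$, then every vertex of $\sigma_j(y)$ is followed by a red edge, so its index is not in $J$. Hence the sets $N_j=N_j(y)$, $j\in J$, are now determined.

For $j\in J$ we have $y_j\in N_j$. If $j'\in J$ and $j'>j$, then $j'\ge j+2$, and $y_j\notin N_{j'}$ by Lemma~\ref{exchange}. Therefore
$$y_j\in N_j\setminus\bigcup_{j'\in J,\ j'>j}N_{j'}\qquad(j\in J).$$
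These $k$ sets are pairwise disjoint, so the remaining entries can be chosen in at most $(n/k)^k$ ways. In total there are at most $2^L(\eps L)^{-\eps L}n^L$ such legs. By \eqref{small} and \eqref{Lchoice} their probability is at most $\eps$. Lemma~\ref{typical} accounts for the other legs.
\end{proof}

\begin{lemma}\label{classes}
There is a set $X\subset V$ such that, with probability $1-o(1)$, the leg $y=Y$ has the following properties: all its blue vertices lie in $X$, and $y_j\notin X$ whenever $y_{j-1}y_j$ is red.
\end{lemma}
\begin{proof}
Put $\zeta=(\log n)^{-1/3}$ and
$$X=\{w\in V:\ \Pr(w\text{ is a blue vertex of }Y')\ge\zeta/n\}.$$
The probability that $Y$ has a blue vertex outside $X$ is at most $\zeta$.

Let $\beta(y)$ be the probability that $(y,Y')$ is not typical. By Lemma~\ref{typical} and Markov's inequality, $\beta(Y)\le\zeta^2$ with probability $1-O(\zeta)$. Take a leg $y$ with $\beta(y)\le\zeta^2$. By part 2) of Lemma~\ref{exchange}, the expected number of blue vertices of $Y'$ in $N_j(y)$ is at most $L\zeta^2$. Consequently, for every $j$,
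\begin{equation}\label{thin}
|N_j(y)\cap X|\le L\zeta n.
\end{equation}
Moreover, $y$ belongs to a typical pair, so $y_j\in N_j(y)$ whenever $y_{j-1}y_j$ is red.

Let $A$ be the set of all legs $y$ such that, for some $j$, inequality \eqref{thin} holds and $y_j\in N_j(y)\cap X$. Since $N_j(y)$ depends only on the entries before $y_j$, we have $|A|\le L^2\zeta n^L$. By \eqref{small}, $\Pr(Y\in A)=o(1)$. A leg $y\notin A$ with $\beta(y)\le\zeta^2$ has the second property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
Let $X'$ and $X''$ be the sets given by Lemma~\ref{classes} for $Q'$ and $Q''$. Split $V$ into the classes
$$V_1=V\setminus X',\qquad V_2=X'\setminus X'',\qquad V_3=X'\cap X''.$$
Reading the $n$ entries of a spider leg by leg, we obtain two words in the letters $1,2,3$. The {\it class word} records the class of each entry $y_j$. The {\it type word} has the letter $1$ if $y_{j-1}y_j\in R(Q')$, the letter $2$ if $y_{j-1}y_j\in R(Q'')\setminus R(Q')$, and the letter $3$ otherwise. A {\it run} of a word is a maximal block of equal letters.

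Call a leg {\it tame} if, for both $Q'$ and $Q''$, it has $|J(y)|<\eps L$ and the properties in Lemma~\ref{classes}. For large $n$, Lemmas~\ref{changes} and~\ref{classes} show that $Y$ is tame with probability at least $1-3\eps$, and also $t\le\eps m$. By Markov's inequality, at least half of the spiders in $\cF_0$ have at most $7\eps m$ legs that are not tame. Let $\cF_1$ be the set of these spiders.

Along a tame leg each of the two colorings changes at most $2\eps L+1$ times, and at most $\eps L+1$ of these changes are from blue to red. So the type word of the leg has at most $8\eps L$ runs. It can differ from the class word only at a vertex where one of the colorings changes from blue to red, hence in at most $4\eps L$ places.

For a spider in $\cF_1$ the type word therefore has at most $15\eps n$ runs, and the two words differ in at most $11\eps n$ places. It follows that the class word has at most $37\eps n$ runs. By \eqref{balanced} each letter occurs at most $n/2$ times in the type word. Since $\cF_1$ is nonempty, the numbers $n_i=|V_i|$ satisfy $n_i\le(1/2+11\eps)n$.

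There are at most $2^{(h(37\eps)+74\eps)n}$ words with at most $37\eps n$ runs. Each is the class word of at most
$$n_1!\,n_2!\,n_3!\le(n+1)^2\,n!\prod_{i=1}^3(n_i/n)^{n_i}\le(n+1)^2\,(1/2+11\eps)^n\,n!$$
spiders. The first inequality holds because $(n_1,n_2,n_3)$ is a most likely value of the multinomial distribution with probabilities $n_i/n$. Now \eqref{epschoice} gives
$$|\cF_0|\le2|\cF_1|\le2(n+1)^2\,2^{-(1-\delta/2)n}n!.$$
On the other hand, $|\cF_0|\ge2^{-(1-\delta)n-o(n)}n!$ by Lemma~\ref{pinning}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
By Lemma~\ref{pairs}, the $n!$ spiders are covered by at most $\binom{n+1}2s(P_{n+1})$ sets of the form $\cF$. So $\binom{n+1}2s(P_{n+1})\ge2^{(1-\delta)n}$ for all large $n$ divisible by $L$. By Lemma~\ref{monotone}, $s(P_n)$ is nondecreasing in $n$ and $s(\vec P_n)\ge s(P_n)$. Since $\delta$ is arbitrary, both numbers are at least $2^{(1-o(1))n}$.
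\end{proof}

\section{Other models of computation}\label{modelsec}

We now complete the proofs of Theorems~\ref{main} and~\ref{models}. The recursion of Example~\ref{subsets} produces each tree many times, which is not allowed in an arithmetic circuit. We use instead the following recursion over subsets, in the style of \cite{HK}.

\begin{lemma}\label{upper}
The spanning tree polynomials for arborescences and for undirected trees on $n$ vertices have monotone arithmetic circuits of size $O(n^22^n)$.
\end{lemma}
\begin{proof}
It suffices to treat arborescences, since one may then identify the variables of opposite edges. Let the vertices be $0,\ldots,n-1$, with root $0$, and let $x_{uv}$ correspond to $u$ being the parent of $v$.

List the vertices of an arborescence as follows. Start with $0$. Then repeatedly take the least unlisted vertex $z$, and append its unlisted ancestors from the top down, followed by $z$. Let $v$ come right after $u$ in this list. If $u$ is smaller than all later vertices, then the parent of $v$ is some earlier vertex. Otherwise the parent of $v$ is $u$.

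Conversely, take any ordering that starts with $0$ and any choice of parents obeying these two rules. Cut the ordering after each vertex that is smaller than all later ones. Every block after the first is then a downward path from an earlier vertex to the least vertex not in an earlier block. So the ordering is the list of the resulting arborescence, and we have a bijection.

For $0\in S$ put $F(\{0\},0)=1$, $F(S,0)=0$ if $S\ne\{0\}$, and for $v\notin S$
$$F(S\cup\{v\},v)=\sum_{u\in S}F(S,u)\,g(S,u,v).$$
Here $g(S,u,v)=\sum_{p\in S}x_{pv}$ if $u$ is smaller than all vertices outside $S$, and $g(S,u,v)=x_{uv}$ otherwise. The required polynomial is $\sum_vF(\{0,\ldots,n-1\},v)$. Each pair $(S,v)$ costs $O(n)$ gates, and zero terms are omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{models} and of the upper bounds in Theorem~\ref{main}]
In the circuit of Lemma~\ref{upper} replace $+$, $\times$ and $1$ by $\max$ (or $\min$), $+$ and $0$. This gives a tropical circuit of the same size. Its $\max$ version is an input-convex network with one neuron per $\max$ gate, and it is also a circuit in the sense of Section~\ref{defsec}. All the upper bounds follow. For the lower bounds let $P$ be $P_n$ or $\vec P_n$.

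1) Additive constants, if present, are removed by replacing the function $f(c)$ at each gate by $\lim_{\lambda\to\infty}f(\lambda c)/\lambda$. The circuit then computes $\max_{x\in Q}\langle c,x\rangle$, or $\min_{x\in Q}\langle c,x\rangle$, for a polytope $Q$, and it has at least $s(Q)$ additions. Correctness for all $c\ge0$ means that $Q-\mathbb R^E_{\ge0}=P-\mathbb R^E_{\ge0}$, respectively $Q+\mathbb R^E_{\ge0}=P+\mathbb R^E_{\ge0}$. The sum of the coordinates is constant on $P$. Hence $P$ is the face of $Q$ on which this sum is maximal, respectively minimal, and $s(Q)\ge s(P)$ by Lemma~\ref{monotone}.

2) There is no cancellation in a monotone circuit. So the Newton polytopes of its gates form a circuit computing $P$, in which products become sum gates.

3) Remove the constant terms as in 1). Each neuron $v$ then computes the support function of a polytope
$$Z_v=\conv\bigcup_{i=1,2}\Big(a_{vi}+\sum_uw_{uvi}Z_u\Big),\qquad a_{vi}\in\mathbb R^E,\quad w_{uvi}\ge0,$$
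where $u$ runs over the earlier neurons. Let $z_v$ be the coordinatewise minimum of $Z_v$. The polytopes $Z_v-z_v$ satisfy the same recursion with $a_{vi}$ replaced by $a_{vi}+\sum_uw_{uvi}z_u-z_v$. This vector is nonnegative, so it is a nonnegative combination of inputs. Thus each neuron costs at most two sum gates, and one more gate restores the translation at the output. A network with $N$ neurons gives $s(P)\le2N+1$.
\end{proof}

\begin{remark}
Since $s(kP)=s(P)$, the lower bound in part 2) holds uniformly for all positive powers of the spanning tree polynomial. This is the setting of circuits with high powers studied in \cite{HY}.
\end{remark}

\section{Applications to sparse graphs}\label{sparsesec}

The results of Section~\ref{localsec} also apply to graphs of bounded degree. For monotone arithmetic circuits, the rooted spanning tree polynomials of expanders were shown in \cite{CDGM} to have complexity exponential in the number of variables. We obtain such a bound for undirected trees and with dilations allowed.

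Call a graph {\it locally $2$-connected} if, for every vertex $v$, the neighbors of $v$ lie in one component of the subgraph induced by the vertices at distance $1$ or $2$ from $v$.

\begin{theorem}\label{sparse}
Let $G$ be a connected, locally $2$-connected graph with $n\ge3$ vertices, edge set $E$ and maximum degree $\Delta$. Suppose that at least $k$ edges leave every set $U$ of vertices with $n/4\le|U|\le3n/4$. Then $s(P_G)\ge2^{ck}/(2|E|)$, where $c>0$ depends only on $\Delta$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{pairs} with $\theta=2(n-1)/3$. We obtain at most $2|E|\,s(P_G)$ polytopes. For every spanning tree $T$, one of them fits $T$ and makes at least $(n-1)/3$ edges of $T$ red and at least $(n-1)/3$ blue. Fix a polytope $Q$ that does this for some tree.

Call a vertex {\it mixed} if it meets both red and blue edges of $G$, and let $M$ be the number of mixed vertices. We claim that $M\ge k/(6\Delta)$. This is clear if $M>n/12$, because $k\le\Delta n/2$. Otherwise, note that the edges of each color meet more than $n/3$ vertices. So the set $U$ of vertices meeting only red edges has $n/4\le|U|\le2n/3$. Every edge leaving $U$ ends at a mixed vertex, and hence $M\ge k/\Delta$.

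We define a random spanning tree that does not depend on $Q$. Mark each vertex independently with probability $1/2$. Let $I$ be the set of marked vertices with no other marked vertex within distance $2$. The graph $G-I$ is connected, since local $2$-connectivity lets a path bypass each vertex of $I$. Fix a spanning tree of $G-I$ depending only on $I$, and attach each $v\in I$ to it by an independent, uniformly random edge at $v$.

Given $I$, let $Q$ fit two of these trees. For $v\in I$, apply Corollary~\ref{inequality} in both directions to the set consisting of $v$ and all vertices outside $I$. It shows that the two trees use edges of the same color at $v$. Hence the conditional probability that $Q$ fits the random tree is at most $(1-1/\Delta)^r$, where $r$ is the number of mixed vertices in $I$.

Choose at least $M/(\Delta^4+1)$ mixed vertices at pairwise distance at least $5$. They belong to $I$ independently, each with probability at least $2^{-\Delta^2-1}$. So $Q$ fits the random tree with probability at most
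$$\big(1-2^{-\Delta^2-1}/\Delta\big)^{M/(\Delta^4+1)}\le2^{-ck}.$$
Summing over the polytopes $Q$ proves the theorem.
\end{proof}

\begin{cor}
\leavevmode
\begin{enumerate}[label=\arabic*)]
\item There are arbitrarily large graphs of bounded degree with $s(P_G)=2^{\Omega(|E|)}$.
\item There is a $\gamma>0$ such that $s(P_G)\ge2^{w^\gamma}$ for every connected graph $G$ of sufficiently large treewidth $w$.
\item The connected graphs of a minor-closed class have $s(P_G)$ bounded by a polynomial in the number of vertices if and only if the class has bounded treewidth.
\end{enumerate}
\end{cor}
\begin{proof}
For 1), take a cubic expander and join all pairs of vertices at distance $2$. The resulting graph is locally $2$-connected, and Theorem~\ref{sparse} applies with $k=\Omega(n)$.

The $r\times r$ grid is locally $2$-connected, and the theorem applies to it with $k=\Omega(r)$. By \cite{CC} there is a $\gamma_0>0$ such that every graph of treewidth $w$ has an $r\times r$ grid minor with $r=\Omega(w^{\gamma_0})$. Together with Lemma~\ref{monotone}, this gives 2) and the ``only if'' part of 3).

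The ``if'' part is the usual dynamic program over a tree decomposition. For each node and each partition of its bag, it computes the polytope of those forests below the node that induce this partition and have no component missing the bag. It uses only convex hulls and Minkowski sums, and its size is linear when the width is bounded.
\end{proof}

\end{document}
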